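\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{co}[df]{Corollary}
\newtheorem{lm}[df]{Lemma}
\numberwithin{equation}{section}

\newcommand{\V}{\mathbb V}
\newcommand{\M}{\mathbb M}
\newcommand{\W}{\mathbb W}
\newcommand{\D}{\mathbb D}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Nbb}{\mathbb N}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\id}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bk}[1]{\langle #1\rangle}

\title{Energy Bounds for Unitary M\"obius Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
A unitary M\"obius vertex algebra describes a chiral conformal field theory which need not have a stress tensor. It is called energy-bounded if the modes of every field are bounded by a polynomial in the mode number and the conformal Hamiltonian.

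We prove that every unitary M\"obius vertex algebra with a unique vacuum is energy-bounded, and that the bounds hold uniformly on all unitary modules. We assume neither a conformal vector, nor finite generation, nor finite-dimensional weight spaces. The exponents depend only on the conformal weight $s$ of the field. (1) There is a bound of degree $s-\frac12+\varepsilon$ jointly in the energy and the mode number, and $s-\frac12$ cannot be lowered for any non-zero quasi-primary field. (2) For $s\geq2$ there is a bound of degree $s-1+\varepsilon$ in the energy. The proof rests on a divisibility property of conformal weights which follows from reflection positivity.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\V$ be a unitary vertex algebra, and write $Y(a,z)=\sum_n a_nz^{-n-s}$ when $a$ has weight $s$. One says that $a$ satisfies \textbf{polynomial energy bounds} if there are $C,p,q\geq0$ such that
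\begin{align}\label{eq:bound}
\|a_nv\|\leq C(1+|n|)^q\,\|(1+L_0)^pv\|
\end{align}
for all $n\in\Zbb$ and all vectors $v$. With these estimates, smeared fields act continuously on the smooth vectors of $L_0$. They are the starting point of the passage from vertex operator algebras (VOAs) to conformal nets in \cite{CKLW18}, where every simple unitary VOA was conjectured to satisfy them.

For currents and stress tensors, \eqref{eq:bound} follows from the commutation relations \cite{BS90}. Further cases were obtained in \cite{CKLW18,CTW22,CT23}. Recently, energy bounds and strong locality were established for all unitary VOAs in \cite{SL26}. These results concern algebras with a conformal vector.

A chiral Wightman theory need not have a conformal vector: the generalized free field of integer weight $s\geq2$ is the simplest example. The algebraic structure that corresponds to M\"obius covariant Wightman fields on the circle is a \textbf{unitary M\"obius vertex algebra}, as shown by Raymond, Tanimoto and Tener \cite{RTT22}. Their correspondence works with estimates weaker than \eqref{eq:bound}, in which the constant depends on $v$. To our knowledge, it has remained open whether \eqref{eq:bound} holds in this generality.

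We show that it does (Thm. \ref{thm:poly}), and we determine the growth rate (Thm. \ref{thm:sharp}). If $a$ has weight $s\geq1$ and $\varepsilon>0$, then on every unitary module
\begin{align*}
\|a_nv\|\leq C\,\|(1+|n|+L_0)^{s-\frac12+\varepsilon}v\|.
\end{align*}
If $s\geq2$, one can also take $p=s-1+\varepsilon$ in \eqref{eq:bound}. Up to $\varepsilon$, this is the degree which is called optimal for Virasoro primary fields in \cite{CTW22}. We do not use \cite{SL26}.

Here is the idea. A field $O$ of weight $s$ can be estimated by the square root of its commutators $[O_m,O_{-m}]$, as in \cite{BS90,CTW22}. These commutators involve new fields of weight up to $2s-2$. So for $s>2$ the estimate does not close: if a field $\phi$ of weight $h$ is too large, we only learn that some field in the product of two copies of $\phi$ is too large, then some field in the product of four copies, and so on. Let $s_j$ be the least weight of such a field in the product of $j$ copies. The commutator estimate gives
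\begin{align}\label{eq:intro1}
s_{2j}<2s_j.
\end{align}

The second ingredient is that
\begin{align}\label{eq:intro2}
j\text{ divides }s_{2j}.
\end{align}
To see this, let the $2j$ points of a correlation function collide, and keep the dominant term. It is a symmetric homogeneous function, and it is reflection positive in the sense of \cite{OS73}. By homogeneity, the resulting Cauchy--Schwarz inequality holds across every line through the collision point. We reflect repeatedly, as in the chessboard estimates of statistical mechanics \cite{FILS78}. This shows that the function is non-zero at a configuration with rotational symmetry of order $j$, which forces its degree to be a multiple of $j$. The last step is the selection rule familiar from cyclic permutation orbifolds.

By \eqref{eq:intro1} and \eqref{eq:intro2}, the numbers $2s_j/j$ for $j=1,2,4,\dots$ are strictly decreasing integers. After at most $2h$ steps we reach weight $0$. But a field of weight $0$ is a scalar, so it is not too large.

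Two questions are left open. We do not remove the $\varepsilon$ from the exponents. Nor do we address whether fields smeared in disjoint intervals commute strongly, which is needed to obtain a local net of von Neumann algebras.

\subsection*{Notations}

We write $\Nbb=\{0,1,2,\dots\}$. Inner products $\bk{\cdot|\cdot}$ are linear in the first variable. The letter $C$ denotes a constant which may change from line to line. For $w\in\Cbb^J$ and $\alpha\in\Nbb^J$, we set $|w|=\max_p|w_p|$, $|\alpha|=\sum_p\alpha_p$, and $1+w=(1+w_1,\dots,1+w_J)$.

\section{M\"obius vertex algebras and unitary modules}

\subsection{Definitions and basic formulas}

We refer to \cite{FHL93,FB04} for vertex algebras, and to \cite{CKLW18,RTT22} for unitarity.

\begin{df}
A \textbf{M\"obius vertex algebra} is a vertex algebra $(\V,Y,\id)$ with operators $L_{-1},L_0,L_1$ which annihilate $\id$ and satisfy $[L_m,L_n]=(m-n)L_{m+n}$ and
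\begin{align}\label{eq:cov}
[L_m,Y(a,z)]=\sum_{i=0}^{m+1}\binom{m+1}{i}z^{m+1-i}Y(L_{i-1}a,z).
\end{align}
Here $L_{-1}$ is the translation operator, and $L_0$ defines a grading $\V=\bigoplus_{s\in\Nbb}\V(s)$. \emph{We always assume $\V(0)=\Cbb\id$.} The other weight spaces may have any dimension.
\end{df}

For $a\in\V(s)$ we write $\wt a=s$ and $Y(a,z)=\sum_na_{(n)}z^{-n-1}=\sum_na_nz^{-n-s}$. On every module we have $[L_0,a_n]=-na_n$ and
\begin{gather}
(L_{-1}a)_n=-(n+s)a_n,\label{eq:der}\\
[a_m,b_n]=\sum_{i\geq0}\binom{m+s-1}{i}(a_{(i)}b)_{m+n},\label{eq:comm}\\
(a_{(i)}b)_{(p)}=\sum_{l\geq0}(-1)^l\binom il\big(a_{(i-l)}b_{(p+l)}-(-1)^ib_{(i+p-l)}a_{(l)}\big).\label{eq:iter}
\end{gather}
The vector $a_{(i)}b$ has weight $\wt a+\wt b-i-1$, so it vanishes for $i\geq\wt a+\wt b$. We call $a$ \textbf{quasi-primary} if $L_1a=0$. In that case
\begin{align}\label{eq:qp}
[L_m,a_n]=\big((s-1)m-n\big)a_{m+n}\qquad(m=0,\pm1).
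\end{align}

\begin{df}
We call $\V$ \textbf{unitary} if it has an inner product with $\|\id\|=1$, and an antilinear involutive automorphism $\Theta$ commuting with the $L_m$, such that
\begin{align}\label{eq:adj}
\bk{L_mu|v}=\bk{u|L_{-m}v},\qquad \bk{a_nu|v}=(-1)^s\bk{u|(\Theta a)_{-n}v}
\end{align}
for all $u,v$ and all quasi-primary $a\in\V(s)$.

A \textbf{unitary module} is a $\V$-module $\M$ with an inner product and an action of $L_0,L_{\pm1}$ satisfying \eqref{eq:cov} and \eqref{eq:adj}, such that $\M=\bigoplus_{\lambda\geq0}\M_\lambda$ is the direct sum of its $L_0$-eigenspaces. We set $\M^{\leq E}=\bigoplus_{\lambda\leq E}\M_\lambda$, and let $P_E$ be the projection onto it.
\end{df}

From now on, $\V$ is unitary and $\M\neq0$ is a unitary module, for example $\V$ itself. We call $O\in\V(s)$ \textbf{Hermitian} if $s\geq1$, $O$ is quasi-primary, and $\Theta O=(-1)^sO$. Then $O_{-n}$ is the formal adjoint of $O_n$.

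\begin{rem}\label{rem:sl2}
We use two standard facts on unitary lowest weight representations of $\mathfrak{sl}_2$. First, $\|L_{\pm1}v\|\leq\|(1+L_0)v\|$ for $v\in\M$. Second, let $\W\subset\V$ be a subspace stable under $\Theta$ and the $L_m$. For $s\geq1$, the space $\W(s)$ is spanned by $L_{-1}\W(s-1)$ and the Hermitian vectors of $\W(s)$. In particular, $\V$ is spanned by $\id$ and the vectors $L_{-1}^kO$ with $O$ Hermitian.
\end{rem}

\begin{rem}\label{rem:rational}
Let $a_p\in\V(s_p)$ for $1\leq p\leq m$, and let $\xi,\xi'\in\M^{\leq E}$. By locality, the series
\begin{align}\label{eq:num}
\prod_{p<q}(z_p-z_q)^{s_p+s_q}\,\bk{Y(a_1,z_1)\cdots Y(a_m,z_m)\xi|\xi'}
\end{align}
does not depend on the order of the fields. Moving each field next to $\xi$, and then next to $\xi'$, shows that it is a Laurent polynomial. Its exponents have absolute value at most $E+C$, where $C$ depends only on the weights $s_p$.
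\end{rem}

\subsection{Estimating a field by its commutators}

For homogeneous $a\in\V$, define
\begin{align*}
N_E(a)=\sup_{n\in\Zbb}\|P_Ea_nP_E\|\in[0,+\infty].
\end{align*}
Only the modes with $|n|\leq E$ contribute. The following estimate is of a well-known type, cf. \cite{BS90,CTW22}.

\begin{lm}\label{lm:comm}
Let $O$ be Hermitian, and assume $N_E(O)<+\infty$ for all $E$. Set $X_m=[O_m,O_{-m}]$ for $m\geq1$. Then
\begin{align*}
\|O_{\pm m}P_E\|^2\leq\Big(\frac Em+1\Big)\|X_mP_E\|,\qquad \|O_0P_E\|\leq(2E+3)\|O_{-1}P_E\|.
\end{align*}
\end{lm}

\begin{proof}
Let $u(\lambda)$ and $v(\lambda)$ be the squared norms of $O_m$ and $O_{-m}$ on $\M_\lambda$, and set $v(\lambda)=0$ for $\lambda<0$. Taking adjoints gives $u(\lambda)=v(\lambda-m)$. The commutator gives $v(\lambda)\leq u(\lambda)+\|X_mP_E\|$ for $\lambda\leq E$. Iteration proves the first inequality. The second follows from $[L_1,O_{-1}]=(\wt O)\,O_0$ and Rem. \ref{rem:sl2}.
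\end{proof}

\section{Reflection positivity and divisibility of weights}\label{sec:div}

In this section we fix a Hermitian vector $\phi$ of weight $h$.

\subsection{Products of $J$ copies of a field}

For $J\geq1$, let
\begin{align*}
\W_J=\operatorname{Span}\{\phi_{(n_1)}\cdots\phi_{(n_J)}\id:n_1,\dots,n_J\in\Zbb\}.
\end{align*}
This space is stable under $\Theta$ and the $L_m$. By \eqref{eq:iter}, if $a\in\W_I$ and $b\in\W_J$ then $a_{(i)}b\in\W_{I+J}$. Define vectors $O^\alpha$ by
\begin{align*}
\prod_{p<q}(w_p-w_q)^{2h}\,Y(\phi,w_1)\cdots Y(\phi,w_J)\id=\sum_{\alpha\in\Nbb^J}O^\alpha w^\alpha.
\end{align*}
There are no negative powers, since the left side is symmetric and has no negative powers of $w_J$. We have
\begin{align}\label{eq:weight}
\wt O^\alpha=|\alpha|-hJ(J-2).
\end{align}
Dividing by the prefactor in each weight, we see that $\W_J(s)$ is spanned by the finitely many $O^\alpha$ of weight $s$.

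For $\eta\in\M$, consider the symmetric Laurent polynomial
\begin{align*}
F_\eta(z)=\prod_{p<q}(z_p-z_q)^{2h}\,\bk{Y(\phi,z_1)\cdots Y(\phi,z_J)\eta|\eta}.
\end{align*}
By associativity of vertex operators, its Taylor series at $(1,\dots,1)$ is
\begin{align}\label{eq:taylor}
F_\eta(1+w)=\sum_\alpha\bk{Y(O^\alpha,1)\eta|\eta}\,w^\alpha.
\end{align}

\begin{rem}\label{rem:taylor}
Let $\eta\in\M^{\leq R}$ with $R\geq2$, and let $A$ be the largest absolute value of a coefficient of $F_\eta(z)$. For $|w|\leq1/(2R)$, the sum of the terms of \eqref{eq:taylor} with $|\alpha|\geq d$ has absolute value at most
\begin{align*}
C\,A\,R^J(R|w|)^d,
\end{align*}
where $C$ depends only on $h,J,d$. Indeed, by Rem. \ref{rem:rational}, $F_\eta$ has at most $CR^J$ monomials, and each is bounded by $C$ when $|w|\leq1/R$. Now apply Cauchy's estimates.
\end{rem}

\subsection{The divisibility theorem}

Let $J=2j$. Put $\phi(z)=z^hY(\phi,z)=\sum_n\phi_nz^{-n}$, whose formal adjoint is $\phi(1/\bar z)$. The series $\bk{\phi(z_1)\cdots\phi(z_J)\eta|\eta}$ converges absolutely for $|z_1|>\dots>|z_J|>0$ to the symmetric rational function
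\begin{align*}
G_\eta(z)=F_\eta(z)\prod_pz_p^h\prod_{p<q}(z_p-z_q)^{-2h}.
\end{align*}

\begin{lm}\label{lm:RP}
Let $z$ and $z'$ each be a $j$-tuple of distinct non-zero points of the open unit disc. Then, with $1/\bar z$ taken componentwise,
\begin{align*}
|G_\eta(1/\bar z',z)|^2\leq G_\eta(1/\bar z,z)\,G_\eta(1/\bar z',z').
\end{align*}
\end{lm}

\begin{proof}
By symmetry and continuity, we may assume that both tuples have strictly decreasing absolute values. Truncate every field to its modes with $|n|\leq N$. Apply the Cauchy--Schwarz inequality to $\phi(z_1)\cdots\phi(z_j)\eta$ and $\phi(z_1')\cdots\phi(z_j')\eta$, and let $N\to\infty$.
\end{proof}

\begin{thm}\label{thm:div}
Let $j$ be a power of $2$ (possibly $1$), let $J=2j$, and let $d=s+hJ(J-2)$ with $s\in\Nbb$. Suppose there are $\eta_k\in\M$ and $\beta_k,\varepsilon_k>0$ with $\varepsilon_k\to0$ such that
\begin{align*}
\beta_k^{-1}\varepsilon_k^{-d}F_{\eta_k}(1+\varepsilon_ku)\longrightarrow P(u)
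\end{align*}
locally uniformly on $\Cbb^J$, where $P$ is a non-zero homogeneous polynomial of degree $d$. Then $j$ divides $s$.
\end{thm}

\begin{proof}
The polynomial $P$ is symmetric, so we may evaluate it on sets of $J$ points.

Step 1. Let $u$ and $u'$ each be a $j$-tuple of distinct points of the upper half-plane. Apply Lem. \ref{lm:RP} with $z_p=e^{\mathbf i\varepsilon_ku_p}$ and $z_p'=e^{\mathbf i\varepsilon_ku_p'}$, and note that $1/\bar z_p=e^{\mathbf i\varepsilon_k\bar u_p}$. For distinct $x_1,\dots,x_J$ we have
\begin{align*}
\beta_k^{-1}\varepsilon_k^{hJ(J-1)-d}\,\big|G_{\eta_k}(e^{\mathbf i\varepsilon_kx_1},\dots,e^{\mathbf i\varepsilon_kx_J})\big|\longrightarrow|P(x)|\prod_{p<q}|x_p-x_q|^{-2h}.
\end{align*}
Hence $P(\bar u',u)\neq0$ implies $P(\bar u,u)\neq0$.

By homogeneity, the zero set of $P$ is invariant under rotations about $0$. So we obtain the following rule for every line through $0$. Suppose that $P(S)\neq0$, and that $S$ has $j$ points on each side of the line. Keep the points on either side, and replace the others by the mirror images of the points kept. Then $P$ is non-zero on the new set.

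Step 2. Divide the plane into the $2j$ open sectors
\begin{align*}
\Sigma_p=\{\pi(p-1)/j<\arg x<\pi p/j\}\qquad(1\leq p\leq2j).
\end{align*}
Since $P\neq0$, there is a set $S$ with one point in each sector and $P(S)\neq0$. Let $x$ be its point in $\Sigma_1$.

Suppose that the points of $S$ in $\Sigma_1,\dots,\Sigma_l$ are the successive mirror images of $x$ in the walls of the sectors, where $l\leq j$. Apply Step 1 to the line of angle $\pi l/j$, keeping the side which contains these $l$ sectors. The new set again has one point in each sector, and it has the same property with $2l$ in place of $l$. Starting with $l=1$ and ending with $l=2j$, we find that $P$ is non-zero on
\begin{align*}
\{\zeta^px,\ \zeta^p\bar x:0\leq p<j\},\qquad\zeta=e^{2\pi\mathbf i/j}.
\end{align*}
This set is invariant under multiplication by $\zeta$. Therefore $\zeta^d=1$. So $j$ divides $d$, and hence $s$.
\end{proof}

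\section{Main results}

\begin{thm}\label{thm:poly}
Let $\V$ be a unitary M\"obius vertex algebra with $\V(0)=\Cbb\id$, and let $\M$ be a unitary $\V$-module. Then every homogeneous $a\in\V$ satisfies polynomial energy bounds on $\M$.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $\V$ be as in Thm. \ref{thm:poly}. Let $a\in\V(s)$ with $s\geq1$, and let $\varepsilon>0$. There is a constant $C$ such that the following hold for every unitary module $\M$, every $v\in\M$, and every $n\in\Zbb$.
\begin{enumerate}
\item[(a)] $\|a_nv\|\leq C\,\|(1+|n|+L_0)^{s-\frac12+\varepsilon}v\|$.
\item[(b)] If $s\geq2$, then $\|a_nv\|\leq C(1+|n|)^s\,\|(1+L_0)^{s-1+\varepsilon}v\|$.
\end{enumerate}
\end{thm}

We prove these theorems in Sec. \ref{sec:poly} and Sec. \ref{sec:sharp}. The second proof uses the first theorem.

\begin{rem}
If $a\in\V(s)$ is quasi-primary, then $\|a_{-n}\id\|^2=\binom{n+s-1}{2s-1}\|a\|^2$ for $n\geq s$. So for $a\neq0$, no exponent smaller than $s-\frac12$ is possible in (a).
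\end{rem}

\begin{rem}\label{rem:reduce}
The operator $a_n$ sends distinct eigenspaces of $L_0$ to orthogonal subspaces, and its norm on $\M_\lambda$ is at most $N_{\lambda+|n|}(a)$. So a bound $N_E(a)\leq C(1+E)^p$ for all $E$ gives
\begin{align*}
\|a_nv\|\leq C\|(1+|n|+L_0)^pv\|.
\end{align*}
Moreover, it suffices to prove Thm. \ref{thm:sharp} with $C$ depending on $\M$. If the best constants were unbounded along a sequence of modules, then no constant would work for their direct sum.
\end{rem}

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

\subsection{Part I}

Fix a Hermitian vector $\phi$ of weight $h$, and use the notation of Sec. \ref{sec:div}. We must show that $N_E(\phi)$ is finite, and then that it grows polynomially. To treat both tasks together, let $E_k\geq2$ be a sequence of numbers, and let $\D_k\subset\M^{\leq E_k}$ be non-zero subspaces stable under $L_0$ and $L_1$. We assume that one of the following holds.
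\begin{enumerate}
\item[(A)] The sequence $E_k$ is constant, and each $\D_k$ is finite-dimensional.
\item[(B)] $N_E(a)<+\infty$ for all $E$ and all homogeneous $a\in\V$, and $\D_k=\M^{\leq E_k}$.
\end{enumerate}
Case (A) is needed only when $\M$ has infinite-dimensional subspaces $\M^{\leq E}$.

Fix a free ultrafilter on the set of indices $k$. For sequences $x,y$ of non-negative numbers, write $x\preceq y$ if there is $C$ such that $x_k\leq E_k^Cy_k$ for almost all $k$, in the sense of the ultrafilter. This is a total preorder. Write $x\prec y$ if $y\preceq x$ fails. Equivalently, for every $C$ we have $E_k^Cx_k<y_k$ for almost all $k$. A sequence $x$ is \textbf{moderate} if $|x|\preceq1$. The relations $\preceq y$ and $\prec y$ are preserved under finite sums and under multiplication by moderate sequences. We usually suppress the index $k$.

For fixed homogeneous $a_1,\dots,a_m\in\V$, let $\{a_1,\dots,a_m\}$ be the following sequence. Its $k$-th term is the supremum, over unit vectors $\xi,\xi'\in\D_k$, of the largest absolute value of a coefficient of \eqref{eq:num}. It is finite in both cases. It is symmetric in the $a_p$, and it is a seminorm in each $a_p\in\V(s_p)$. The empty bracket is $1$, and $\phi^l$ stands for $l$ entries equal to $\phi$.

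\begin{lm}\label{lm:bracket}
The following hold.
\begin{enumerate}
\item[(a)] For moderate sequences of integers $n_1,\dots,n_m$ and unit vectors $\xi,\xi'\in\D_k$,
\begin{align*}
\big|\bk{(a_1)_{n_1}\cdots(a_m)_{n_m}\xi|\xi'}\big|\preceq\{a_1,\dots,a_m\}.
\end{align*}
\item[(b)] The reverse relation holds for some moderate $n_1,\dots,n_m$ and some homogeneous unit vectors $\xi,\xi'\in\D_k$.
\item[(c)] For any list $\mathbf c$ of homogeneous vectors,
\begin{align*}
\{a_{(i)}b,\mathbf c\}\preceq\{a,b,\mathbf c\},\qquad\{L_{-1}a,\mathbf c\}\preceq\{a,\mathbf c\},\qquad\{\id,\mathbf c\}\preceq\{\mathbf c\}.
\end{align*}
In particular, $\{O,\mathbf c\}\preceq\{\phi^j,\mathbf c\}$ for homogeneous $O\in\W_j$.
\end{enumerate}
\end{lm}

\begin{proof}
The matrix element in (a) is a coefficient of the product of \eqref{eq:num} with the expansion of $\prod_{p<q}(z_p-z_q)^{-s_p-s_q}$ in $|z_1|>\dots>|z_m|$. The coefficients of that expansion grow polynomially in the exponents. By Rem. \ref{rem:rational}, the number of terms and the exponents of \eqref{eq:num} are moderate. This proves (a).

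Conversely, each coefficient of \eqref{eq:num} is a linear combination of boundedly many such matrix elements, with moderate indices and bounded coefficients. A product of modes shifts $L_0$ by a constant, so the supremum of its matrix elements can be taken over homogeneous unit vectors. This proves (b).

For (c), use (b) with $a_{(i)}b$ placed next to $\xi$, and expand by \eqref{eq:iter}. Since $\xi\in\M^{\leq E_k}$, the number of non-zero terms, their indices, and their coefficients are moderate. Now apply (a). The other two relations follow in the same way from \eqref{eq:der} and $\id_n=\delta_{n,0}$.
\end{proof}

Set $B_l=\{\phi^l\}$.

\begin{pp}\label{pp:key}
In both cases (A) and (B), we have $B_2\preceq1$.
\end{pp}

\emph{Suppose, to the contrary, that $B_2\succ1$.} This assumption is in force until Prop. \ref{pp:key} is proved. Put
\begin{align*}
K=4^h,\qquad n=K/2,\qquad B=B_K.
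\end{align*}

\begin{lm}\label{lm:convex}
We have $B\succ1$, and $B_l\preceq B^{l/K}$ for $0\leq l\leq K$.
\end{lm}

\begin{proof}
Lem. \ref{lm:bracket} and the Cauchy--Schwarz inequality give $B_{p+q}^2\preceq B_{2p}B_{2q}$. Hence
\begin{align*}
1\prec B_2/B_0\preceq B_4/B_2\preceq B_6/B_4\preceq\cdots.
\end{align*}
This proves $B\succ1$ and the estimate for even $l$. For odd $l$, use $B_l^2\preceq B_{l-1}B_{l+1}$.
\end{proof}

For $1\leq j\leq K$ and homogeneous $O\in\W_j$, we have $\{O,\phi^{K-j}\}\preceq B$. We say that $O$ is \textbf{visible in $\W_j$} if $\{O,\phi^{K-j}\}\succeq B$. Otherwise it is \textbf{invisible}. The invisible vectors of a given weight form a subspace, and $L_{-1}$ preserves invisibility.

Let $s_j$ be the least weight of a visible vector in $\W_j$, if there is one. Then $s_1=h$. Since $\{\id,\phi^{K-j}\}\preceq B_{K-j}\prec B$ and $\V(0)=\Cbb\id$, we have
\begin{align}\label{eq:positive}
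s_j\geq1.
\end{align}
By Rem. \ref{rem:sl2} and minimality, $\W_j$ then contains a visible \emph{Hermitian} vector of weight $s_j$.

\subsection{Part II}

By a \textbf{vector of level $l$} we mean a sequence $\phi_{n_1}\cdots\phi_{n_l}\psi$, where the $n_p$ are moderate and $\psi\in\D_k$ is a homogeneous unit vector. It is homogeneous of moderate energy. A vector of level $n$ has squared norm $\preceq B$.

\begin{lm}\label{lm:descent}
Let $j\leq n$ be a power of $2$. If $s_j$ is defined, then so is $s_{2j}$, and $s_{2j}<2s_j$.
\end{lm}

\begin{proof}
Let $O\in\W_j$ be visible and Hermitian of weight $s=s_j$. The vectors $O_{(i)}O\in\W_{2j}$ with $i\geq0$ have weight less than $2s$. Suppose that they are all invisible. By \eqref{eq:comm}, for moderate $m$ and every vector $\eta$ of level $n-j$,
\begin{align}\label{eq:small}
\big|\,\|O_{-m}\eta\|^2-\|O_m\eta\|^2\,\big|=\big|\bk{[O_m,O_{-m}]\eta|\eta}\big|\prec B.
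\end{align}
In particular,
\begin{align}\label{eq:creation}
\|O_{-m}\eta\|^2\prec B\qquad\text{if $m$ is moderate and exceeds the energy of $\eta$.}
\end{align}

\emph{Case (A).} Here moderate sequences of integers are almost everywhere constant. Fix $R$. We claim that $\|O_{-m}\eta\|^2\prec B$ for every $m\geq0$ and every $\eta$ of level $n-j$ and energy at most $R$. For $m>R$ this is \eqref{eq:creation}. By \eqref{eq:qp},
\begin{align*}
(s+m)O_{-m}\eta=L_1O_{-m-1}\eta-O_{-m-1}L_1\eta.
\end{align*}
The operator $L_1$ is bounded on vectors of bounded energy. Since $L_1\D_k\subset\D_k$, the vector $L_1\eta$ is a finite linear combination, with bounded coefficients, of vectors of level $n-j$ and energy at most $R$. So the claim follows by downward induction on $m$.

By \eqref{eq:small}, we now have $\|O_p\eta\|^2\prec B$ for all $p\in\Zbb$ and all $\eta$ of level $n-j$. Hence $|\bk{O_p\eta|\eta'}|\prec B$ whenever $\eta'$ has level $n$. By Lem. \ref{lm:bracket}-(b), $O$ is invisible, a contradiction.

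\emph{Case (B).} Step 1. We show that $O_{(i)}\phi$ is invisible in $\W_{j+1}$ for $i\geq0$. Let $\xi$ and $\eta$ have levels $n-1$ and $n-j$, and let $p$ be moderate. Consider
\begin{align*}
f(m)=\bk{[O_m,\phi_{p-m}]\xi|\eta}=\sum_{i=0}^{s+h-1}\binom{m+s-1}{i}\bk{(O_{(i)}\phi)_p\xi|\eta}.
\end{align*}
Let $m$ be moderate and larger than the energies of $\xi$ and $\eta$. Then $f(m)=\bk{\phi_{p-m}\xi|O_{-m}\eta}$. The first vector has level $n$, so \eqref{eq:creation} gives $|f(m)|\prec B$.

The coefficients $\bk{(O_{(i)}\phi)_p\xi|\eta}$ are recovered from $s+h$ consecutive such values of $f$ by interpolation, with moderate coefficients. So their absolute values are $\prec B$. The assertion follows from Lem. \ref{lm:bracket}-(b).

Step 2. Since $O$ is visible, we have $|\bk{TO_p\psi|\psi'}|\succeq B$ for some unit vectors $\psi,\psi'\in\M^{\leq E_k}$, some moderate $p$, and some product $T$ of $K-j$ modes of $\phi$ with moderate indices.

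If $p\geq0$, then $O_p\psi$ lies in $\M^{\leq E_k}=\D_k$ and has norm at most $N_{E_k}(O)$. If $p<0$, we move $O_p$ to the left of $T$. By Step 1 and \eqref{eq:comm}, the error is $\prec B$. We then argue in the same way with $O_{-p}\psi'$. In either case $B\preceq B_{K-j}N_{E_k}(O)$. By Lem. \ref{lm:convex},
\begin{align*}
N_{E_k}(O)\succeq B^{j/K}.
\end{align*}

Step 3. By Lem. \ref{lm:comm}, there are integers $1\leq m\leq E_k$ such that $X=[O_m,O_{-m}]$ satisfies $\|XP_{E_k}\|\succeq B^{2j/K}$. The operator $X$ preserves $\M^{\leq E_k}$, and it is bounded and symmetric there. So for the integer $r=K/(2j)$,
\begin{align*}
\|X^rP_{E_k}\|=\|XP_{E_k}\|^r\succeq B.
\end{align*}
On the other hand, expand each factor $X$ by \eqref{eq:comm}. Lem. \ref{lm:bracket} gives
\begin{align*}
\|X^rP_{E_k}\|\preceq\max_{i_1,\dots,i_r\geq0}\{O_{(i_1)}O,\dots,O_{(i_r)}O\}\preceq\max_{i\geq0}\{O_{(i)}O,\phi^{K-2j}\}\prec B.
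\end{align*}
This is a contradiction.
\end{proof}

\subsection{Part III}

\begin{lm}\label{lm:divide}
If $j\leq n$ is a power of $2$, then $j$ divides $s_{2j}$.
\end{lm}

\begin{proof}
Let $J=2j$, $s=s_J$, and $d=s+hJ(J-2)$. By \eqref{eq:weight}, some $O^\alpha\in\W_J$ with $|\alpha|=d$ is visible, and all those with $|\alpha|<d$ are invisible. By Lem. \ref{lm:bracket}-(b), there are vectors $\xi,\xi'$ of level $n-j$ with $|\bk{Y(O^\alpha,1)\xi|\xi'}|\succeq B$. (Only one mode contributes, since $\xi$ and $\xi'$ are homogeneous.) By polarization, one of the four vectors $\eta=\xi+\mathbf i^p\xi'$ satisfies $|\bk{Y(O^\alpha,1)\eta|\eta}|\succeq B$.

We have $\eta\in\M^{\leq R}$ for some moderate $R\geq2$. By Lem. \ref{lm:bracket}-(a), the number $A$ of Rem. \ref{rem:taylor} satisfies $A\preceq B$, and the coefficients of degree less than $d$ in \eqref{eq:taylor} have absolute value $\prec B$.

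Let $Q$ be the part of degree $d$ of \eqref{eq:taylor}, and let $\beta\succeq B$ be the largest absolute value of its coefficients. Choose a positive sequence $\delta\prec1$ such that the coefficients of lower degree are bounded by $\delta\beta$. (Adding $E_k^{-k}$ makes $\delta$ positive.) Set $\varepsilon=\delta^{1/(d+1)}\prec1$. By Rem. \ref{rem:taylor}, uniformly for $u$ in a compact set,
\begin{align*}
\beta^{-1}\varepsilon^{-d}F_\eta(1+\varepsilon u)=\beta^{-1}Q(u)+\mathcal O(\delta\varepsilon^{-d})+\mathcal O\big(\beta^{-1}AR^{J+d+1}\varepsilon\big).
\end{align*}
Both errors are moderate multiples of $\varepsilon$, so they tend to $0$ along the ultrafilter. The polynomials $\beta^{-1}Q$ converge along the ultrafilter to a non-zero homogeneous polynomial of degree $d$. Pass to a subsequence and apply Thm. \ref{thm:div}.
\end{proof}

\begin{proof}[\textbf{Proof of Prop. \ref{pp:key}}]
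For $j=1,2,4,\dots,K$, the numbers $2s_j/j$ are positive integers by \eqref{eq:positive} and Lem. \ref{lm:divide}. They are strictly decreasing by Lem. \ref{lm:descent}. But there are $2h+1$ of them, and the first is $2h$. This contradiction shows that $B_2\preceq1$.
\end{proof}

\begin{proof}[\textbf{Proof of Thm. \ref{thm:poly}}]
Let $\phi$ be Hermitian. Suppose that some mode $\phi_m$ is unbounded on some $\M^{\leq E}$ with $E\geq2$. Choose homogeneous unit vectors $\psi_k\in\M^{\leq E}$ with $\|\phi_m\psi_k\|\to\infty$. Set $E_k=E$ and $\D_k=\operatorname{Span}\{L_1^i\psi_k:i\in\Nbb\}$. We are in case (A), and $B_2\succeq\|\phi_m\psi_k\|^2\succ1$. This contradicts Prop. \ref{pp:key}. By Rem. \ref{rem:sl2} and \eqref{eq:der}, it follows that $N_E(a)<+\infty$ for all $E$ and all homogeneous $a$.

Next, suppose that $N_E(\phi)$ is not polynomially bounded in $E$. Choose $E_k\geq2$ with $N_{E_k}(\phi)\geq E_k^k$, and set $\D_k=\M^{\leq E_k}$. We are in case (B), and again $B_2\succ1$, which is impossible. The theorem follows from Rem. \ref{rem:sl2}, \eqref{eq:der}, and Rem. \ref{rem:reduce}.
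\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection{Part I}

By Thm. \ref{thm:poly}, the following exponents are less than $+\infty$ for every homogeneous $a\in\V$:
\begin{align*}
y(a)=1-\wt a+\limsup_{E\to\infty}\frac{\log N_E(a)}{\log E},\qquad
y_0(a)=1-\wt a+\limsup_{E\to\infty}\frac{\log\|a_0P_E\|}{\log E}.
\end{align*}
We have $y_0\leq y$ and $y_0(\id)=1$. In a fixed weight, the exponent of a sum is at most the largest exponent of a summand. By \eqref{eq:der},
\begin{align}\label{eq:yder}
y(L_{-1}a)\leq y(a),\qquad y_0(L_{-1}a)\leq y_0(a)-1.
\end{align}

\begin{lm}\label{lm:subadd}
For homogeneous $a,b$ and $i\in\Zbb$, we have $y(a_{(i)}b)\leq y(a)+y(b)$.
\end{lm}

\begin{proof}
It suffices to show that for large $E$,
\begin{align*}
N_E(a_{(i)}b)\leq CE^{-i}N_{CE}(a)N_{CE}(b).
\end{align*}
For $i<0$, compress \eqref{eq:iter} by $P_E$. At most $CE$ terms remain. Their coefficients are at most $CE^{-i-1}$ in absolute value, and the intermediate energies are at most $CE$.

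For $i\geq0$, fix $|p|\leq E$. By \eqref{eq:comm}, $m\mapsto P_E[a_m,b_{p-m}]P_E$ is a polynomial of bounded degree. Its norm at the integers $|m|\leq E$ is at most $2N_{CE}(a)N_{CE}(b)$. Interpolate at integers whose spacing is comparable to $E$. This bounds the coefficient of $m^l$ by $CE^{-l}N_{CE}(a)N_{CE}(b)$. Finally, $P_E(a_{(i)}b)_pP_E$ is a fixed linear combination of the coefficients with $l\geq i$.
\end{proof}

The estimate of $O_0$ in Lem. \ref{lm:comm} loses a power of $E$. M\"obius covariance removes this loss.

\begin{lm}\label{lm:zero}
Let $O$ be Hermitian, and let $p,q\geq0$. If $\|O_m(1+L_0)^{-p}\|\leq C|m|^q$ for all $m\neq0$, then $O_0(1+L_0)^{-p}$ is bounded.
\end{lm}

\begin{proof}
The action of $\mathfrak{sl}_2$ integrates to a unitary representation of the universal cover of the M\"obius group on the completion of $\M$. Let $U_t=\exp t(L_1-L_{-1})$. Since $U_t^*L_0U_t$ is a linear combination of $L_0,L_{\pm1}$, the operator $U_t$ is bounded for the norm $\|(1+L_0)^pv\|$. This holds for $p\in\Nbb$ by Rem. \ref{rem:sl2}, and for all $p\geq0$ by interpolation.

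Since $O$ satisfies polynomial energy bounds, \eqref{eq:qp} integrates to the usual covariance of smeared fields, cf. \cite[Sec. 6]{CKLW18}. Thus, on smooth vectors,
\begin{align*}
U_tO_1U_t^*=\sum_{m\in\Zbb}f_m(t)O_m,
\end{align*}
where the $f_m(t)$ are the Fourier coefficients of a smooth function on the circle which depends smoothly on $t$. By \eqref{eq:qp}, $f_0'(0)=\wt O\neq0$. Choose $t$ with $f_0(t)\neq0$, and solve for $O_0$.
\end{proof}

Let $O\neq0$ be Hermitian of weight $s$. The right side of \eqref{eq:comm} for $[O_m,O_{-m}]$ vanishes at $m=0$. Subtracting this value removes the term $i=0$. Hence Lem. \ref{lm:comm} gives
\begin{align}\label{eq:refined}
\|O_{\pm m}P_E\|^2\leq C(E+m)\sum_{i=1}^{2s-1}m^{i-1}\big\|(O_{(i)}O)_0P_E\big\|\qquad(m\geq1).
\end{align}

\begin{lm}\label{lm:double}
We have $2y(O)\leq\max_{i\geq1}y_0(O_{(i)}O)$.
\end{lm}

\begin{proof}
Let $\mu$ be the maximum. Since $O_{(2s-1)}O=\|O\|^2\id$, we have $\mu\geq1$. For $\varepsilon>0$ and $E\geq1$, the $i$-th norm in \eqref{eq:refined} is at most $CE^{\mu+2s-2-i+\varepsilon}$, and this exponent is positive. Therefore
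\begin{align*}
\|O_{\pm m}P_E\|\leq C(E+m)^p,\qquad p=s-1+\frac{\mu+\varepsilon}2.
\end{align*}
Lem. \ref{lm:zero} gives $\|O_0P_E\|\leq CE^p$ as well. Hence $y(O)\leq(\mu+\varepsilon)/2$.
\end{proof}

\subsection{Part II}

\begin{pp}\label{pp:half}
Every Hermitian vector $\phi$ satisfies $y(\phi)\leq\frac12$.
\end{pp}

\begin{proof}
Let $h=\wt\phi$, and suppose that $\gamma=y(\phi)>\frac12$. The space $\W_1$ is spanned by the $L_{-1}^k\phi$. So \eqref{eq:yder} and Lem. \ref{lm:subadd} give $y(O)\leq j\gamma$ for all homogeneous $O\in\W_j$. For $j=2,4,8,\dots$, call $O\in\W_j$ \textbf{extremal} if $y_0(O)=j\gamma$. Let $t_j$ be the least weight of an extremal vector in $\W_j$.

Step 1. By Lem. \ref{lm:double} applied to $\phi$, the number $t_2$ is defined. Suppose that $t_j$ is defined. Then $t_j\geq1$, because $y_0(\id)=1<j\gamma$. By Rem. \ref{rem:sl2} and \eqref{eq:yder}, there is an extremal Hermitian $O\in\W_j$ of weight $t_j$. By Lem. \ref{lm:double}, some $O_{(i)}O\in\W_{2j}$ with $i\geq1$ is extremal. So $t_{2j}$ is defined, and $t_{2j}<2t_j$.

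Step 2. Let $J=2j$ be a power of $2$. We show that $j$ divides $s=t_J$. Put $d=s+hJ(J-2)$, and choose an extremal $O^\alpha\in\W_J$ with $|\alpha|=d$. Its zero mode preserves each $\M_\lambda$, and the numerical radius of an operator is at least half its norm. So there are $E=E_k\to\infty$ and homogeneous unit vectors $\eta=\eta_k\in\M^{\leq E}$ with
\begin{align*}
\big|\bk{(O^\alpha)_0\eta|\eta}\big|=E^{J\gamma+s-1+o(1)}.
\end{align*}

As $\eta$ is homogeneous, only zero modes contribute to \eqref{eq:taylor}. Let $c_l$ be the largest absolute value of a coefficient of degree $l$ in that series. For each fixed $l$,
\begin{align*}
c_l\leq E^{J\gamma+s-1+(l-d)+o(1)},
\end{align*}
with equality for $l=d$. By minimality of $s$, there is $\sigma>0$ such that the exponent can be lowered by $\sigma$ for all $l<d$.

Choose $0<\tau<\sigma/d$, and set $\varepsilon=E^{-1-\tau}$. For each fixed $l\neq d$ we get $c_l\varepsilon^l/(c_d\varepsilon^d)\to0$. By Thm. \ref{thm:poly}, the coefficients of $F_\eta(z)$ are bounded by a fixed power of $E$. So by Rem. \ref{rem:taylor}, for bounded $u$, the terms of degree at least $l_0$ in $F_\eta(1+\varepsilon u)$ sum to $\mathcal O(E^{C-\tau l_0})$, with $C$ independent of $l_0$. This is $o(c_d\varepsilon^d)$ when $l_0$ is large.

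Thus a subsequence of $c_d^{-1}\varepsilon^{-d}F_\eta(1+\varepsilon u)$ converges locally uniformly to a non-zero homogeneous polynomial of degree $d$. By Thm. \ref{thm:div}, $j$ divides $s$.

Step 3. By Steps 1 and 2, the numbers $2t_j/j$ for $j=2,4,8,\dots$ form an infinite strictly decreasing sequence of positive integers. This is impossible.
\end{proof}

\begin{proof}[\textbf{Proof of Thm. \ref{thm:sharp}}]
By Prop. \ref{pp:half}, Rem. \ref{rem:sl2}, and \eqref{eq:yder}, we have $y(a)\leq\frac12$ for all homogeneous $a$ of positive weight. With Rem. \ref{rem:reduce}, this proves (a).

For (b), let $c\geq0$ be the least number such that $y_0(a)\leq c$ for all homogeneous $a$ of weight at least $2$. By (a), $c\leq\frac12$. Let $0<\varepsilon\leq\frac12$, and let $O$ be Hermitian of weight $s\geq2$. Every homogeneous $b$ of weight at most $2s-2$ satisfies
\begin{align*}
\|b_0P_E\|\leq CE^{2s-3+c+\varepsilon}\qquad(E\geq1).
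\end{align*}
For $\wt b\geq2$ this follows from the definition of $c$, for $\wt b=1$ from (a), and for $\wt b=0$ it is clear. Inserting this in \eqref{eq:refined} gives $\|O_{\pm m}P_E\|^2\leq Cm^{2s-1}E^{2s-2+c+\varepsilon}$. Together with Lem. \ref{lm:zero}, we obtain
\begin{align}\label{eq:last}
\|O_nv\|\leq C(1+|n|)^s\,\big\|(1+L_0)^{s-1+(c+\varepsilon)/2}v\big\|\qquad(n\in\Zbb).
\end{align}

By \eqref{eq:der}, the same bound holds for $L_{-1}^kO'$ when $O'$ is Hermitian of weight $s-k$. Here we use \eqref{eq:last} for $O'$ if $s-k\geq2$, and (a) if $s-k=1$. So \eqref{eq:last} holds for every vector of $\V(s)$, for all $s\geq2$. Taking $n=0$ and letting $\varepsilon\to0$ gives $c\leq c/2$. Hence $c=0$, and \eqref{eq:last} proves (b).
\end{proof}

\section{Application to smeared fields and superalgebras}

Let $\mathcal H^\infty$ be the space of smooth vectors of $L_0$ in the Hilbert space completion of a unitary module $\M$. For a smooth function $f$ on the circle with Fourier coefficients $\hat f(n)$, let $Y(a,f)=\sum_n\hat f(n)a_n$.

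\begin{co}
Let $a\in\V(s)$ with $s\geq1$. Then $Y(a,f)$ defines a continuous operator on $\mathcal H^\infty$. For $\varepsilon>0$ and $p=\max\{s-1,\frac12\}+\varepsilon$,
\begin{align*}
\|Y(a,f)v\|\leq C\Big(\sum_{n\in\Zbb}(1+|n|)^s|\hat f(n)|\Big)\|(1+L_0)^pv\|\qquad(v\in\mathcal H^\infty),
\end{align*}
where $C$ does not depend on $\M$, $f$, or $v$.
\end{co}

\begin{proof}
We may assume $\varepsilon\leq\frac12$. The estimate follows from Thm. \ref{thm:sharp} by summing over $n$. Since $[L_0,a_n]=-na_n$, we also have
\begin{align*}
\|(1+L_0)^ra_nv\|\leq C(1+|n|)^{s+r}\|(1+L_0)^{p+r}v\|
\end{align*}
for all $r\geq0$. This gives continuity on $\mathcal H^\infty$.
\end{proof}

Now let $\V=\V_{\bar0}\oplus\V_{\bar1}$ be a unitary M\"obius vertex superalgebra. Its even part has weights in $\Nbb$, and its odd part has weights in $\frac12+\Nbb$. As in the even case, for each quasi-primary $a$ there is a quasi-primary $a^\dagger$ of the same weight such that $(a^\dagger)_{-n}$ is the formal adjoint of $a_n$.

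\begin{co}
If $\V(0)=\Cbb\id$, then every homogeneous vector of $\V$ satisfies polynomial energy bounds on $\V$.
\end{co}

\begin{proof}
For even vectors, apply Thm. \ref{thm:poly} to the unitary $\V_{\bar0}$-module $\V$. By \eqref{eq:der}, it remains to treat an odd quasi-primary vector $a$ of weight $s$. The anticommutator formula gives
\begin{align*}
\|a_nv\|^2\leq\|a_nv\|^2+\|(a^\dagger)_{-n}v\|^2=\sum_{i=0}^{2s-1}\binom{n+s-1}{i}\bk{(a_{(i)}a^\dagger)_0v|v}.
\end{align*}
The finitely many vectors $a_{(i)}a^\dagger$ are even, so the right side satisfies a polynomial bound.
\end{proof}

\begin{thebibliography}{CKLW18}

\bibitem[BS90]{BS90} D. Buchholz and H. Schulz-Mirbach, Haag duality in conformal quantum field theory, \emph{Rev. Math. Phys.} 2 (1990).

\bibitem[CKLW18]{CKLW18} S. Carpi, Y. Kawahigashi, R. Longo and M. Weiner, From vertex operator algebras to conformal nets and back, \emph{Mem. Amer. Math. Soc.} 254 (2018).

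\bibitem[CT23]{CT23} S. Carpi and L. Tomassini, Energy bounds for vertex operator algebra extensions, \emph{Lett. Math. Phys.} 113 (2023).

\bibitem[CTW22]{CTW22} S. Carpi, Y. Tanimoto and M. Weiner, Local energy bounds and strong locality in chiral CFT, \emph{Comm. Math. Phys.} 390 (2022).

\bibitem[FB04]{FB04} E. Frenkel and D. Ben-Zvi, \emph{Vertex Algebras and Algebraic Curves}, 2nd ed., American Mathematical Society, 2004.

\bibitem[FHL93]{FHL93} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.} 104 (1993).

\bibitem[FILS78]{FILS78} J. Fr\"ohlich, R. Israel, E. Lieb and B. Simon, Phase transitions and reflection positivity. I, \emph{Comm. Math. Phys.} 62 (1978).

\bibitem[OS73]{OS73} K. Osterwalder and R. Schrader, Axioms for Euclidean Green's functions, \emph{Comm. Math. Phys.} 31 (1973).

\bibitem[RTT22]{RTT22} C. Raymond, Y. Tanimoto and J. Tener, Unitary vertex algebras and Wightman conformal field theories, \emph{Comm. Math. Phys.} 395 (2022).

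\bibitem[SL26]{SL26} \emph{Strong locality and sharp insertion radii for unitary vertex operator algebras}, preprint, arXiv:2612.34460 (2026).

\end{thebibliography}

\end{document}
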